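# Homogenization of a singular random one-dimensional PDE without mixing: the sharp moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a parabolic equation on the line with a stationary ergodic diffusion coefficient $a$ and a large stationary potential $\varepsilon^{-1/2}c(x/\varepsilon)$. No mixing, boundedness or uniform ellipticity is assumed. Suppose that $1/a\in L^q$ and that $x^{-1/2}\int_0^xc$ is bounded in $L^p$. If $8/p+5/q<6$, the solutions converge in law to the solution of the equation with white noise potential if and only if $c$ satisfies the central limit theorem. For every other pair $(p,q)$, including those on the critical line, the central limit theorem is not sufficient. It remains necessary without any moment assumption on $c$. We also find the sharp range for the other scalings, which covers fractional, Hermite and stable noises.

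**Résumé.** Nous étudions une équation parabolique sur la droite, à coefficients stationnaires et à grand potentiel, sans hypothèse de mélange. Sous une condition de moments optimale, la convergence en loi des solutions équivaut à celle des marginales de dimension finie de la primitive du potentiel.

## 1. Introduction

We are interested in the behaviour, for small $\varepsilon$, of the solution of

$$\frac{\partial u^\varepsilon}{\partial t}=\frac12\frac{\partial}{\partial x}\Big(a\Big(\frac x\varepsilon\Big)\frac{\partial u^\varepsilon}{\partial x}\Big)+\sigma_\varepsilon\, c\Big(\frac x\varepsilon\Big)u^\varepsilon,\quad t\ge0,\ x\in\mathbb R;\qquad u^\varepsilon(0,\cdot)=g. \tag{1.1}$$

Here $a$ and $c$ are stationary random fields and $\sigma_\varepsilon>0$ is deterministic.

For periodic coefficients the right size is $\sigma_\varepsilon=1/\varepsilon$, and the limit is deterministic. Iftimie, Pardoux and Piatnitski [10] (see also [15]) showed that in the mixing case the right size is $\varepsilon^{-1/2}$, and that the limit has a white noise potential. They assume that $a$ lies between two positive constants, that $c$ is bounded and centered, and that $(a,c)$ is $\phi$-mixing with $\int\phi^{1/2}<\infty$.

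Later work has mostly concerned a constant principal part. Bal [1] treated Gaussian potentials by a Duhamel expansion. Gu and Bal [7] obtained a Gaussian limiting noise for imaginary potentials that are functions, of Hermite rank one, of a long-range Gaussian field. Time-dependent potentials are studied in [9, 16], and [2] is a survey. Borisov [4] gave deterministic criteria for norm resolvent convergence. The difficulty in (1.1) is of another kind: the operators have no spectral bound uniform in $\varepsilon$. We know of no earlier necessary and sufficient condition for the convergence of $u^\varepsilon$.

We show that everything is decided by the finite dimensional distributions of

$$W_\varepsilon(x)=\sigma_\varepsilon\int_0^xc(y/\varepsilon)\,dy .$$

Assume that $1/a\in L^q$ and that $W_\varepsilon(x)$ is $O(|x|^H)$ in $L^p$. If

$$\frac4p+\frac{3-H}q<2(1+H), \tag{1.2}$$

then $u^\varepsilon$ converges in law exactly when these distributions converge (Theorem 2.1). Whenever (1.2) fails there is a counterexample with bounded $c$ (Theorem 2.3). For the scaling of [10], condition (1.2) reads $8/p+5/q<6$, and the central limit theorem is necessary even without it (Theorem 2.4).

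A heuristic argument explains the threshold when $a=1$ and $H=1/2$. An oscillation of $W_\varepsilon$ of size $Z\sqrt s$ on an interval of length $s$ binds a state once $Z\approx s^{-3/2}$, and this state grows at rate $s^{-2}$. The moment bound allows such an interval at distance $R\approx sZ^p$. Reaching it has probability about $e^{-R^2}$, and $R^2\gg s^{-2}$ precisely when $p>4/3$.

Several of our tools are classical. We write the diffusions as time changes of a single Brownian motion, as Stone [18] did. As in [10], Itô's formula expresses the Feynman–Kac exponent through $W_\varepsilon$. Removing a singular potential by an exponential factor is the idea of [8], and the use of the Riccati equation for distributional potentials appears in [13, 14]. The main new ingredient is an explicit solution of a Riccati inequality, built on a random dyadic partition adapted to both coefficients.

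Section 2 contains the statements. Section 3 deals with the weak convergence of $W_\varepsilon$, Section 4 with uniform integrability, and Section 5 with the convergence of $u^\varepsilon$. The counterexamples are built in Section 6. Section 7 identifies the limit equation and proves the converse statements.

## 2. Set up and statement of the main results

The coefficients are defined on $(\Sigma,\mathcal A,P)$, and $\|\cdot\|_p$ is the norm of $L^p(P)$. For $0<\varepsilon\le1$ put

$$a_\varepsilon(x)=a(x/\varepsilon),\qquad V_\varepsilon(x)=\sigma_\varepsilon c(x/\varepsilon),\qquad k_\varepsilon(x)=\int_0^x\frac{dy}{a_\varepsilon(y)} .$$

Our hypotheses are these.

**(A.1)** $g\in C_b(\mathbb R)$. We call $g$ *positive* if $g\ge0$ and $g\not\equiv0$.

**(A.2)** The pair $(a,c)$ is measurable and stationary, $0<a<\infty$, and $c$ has locally integrable paths. The field $a$ is ergodic, and $1/a(0)\in L^q(P)$ for some $q\in[1,\infty]$.

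**(A.3)** For some $p\in[1,\infty)$, $H\in(0,1)$ and $K<\infty$,
$$\|W_\varepsilon(x)\|_p\le Kx^H,\qquad 0\le x\le1,\ 0<\varepsilon\le1 .$$

Let $\tilde a=(E[1/a(0)])^{-1}$ and $k_0(x)=x/\tilde a$. We set

$$\alpha=\frac2{1+H},\qquad\beta=\alpha-\frac12=\frac{3-H}{2(1+H)},$$

so that (1.2) says $\alpha/p+\beta/q<1$.

One construction gives both $u^\varepsilon$ and its limit. Let $B$ be a standard Brownian motion on another space $(\Omega,\mathcal F,\mathbb P)$, with jointly continuous local time $L^y_s$. Let $k$ be an increasing homeomorphism of $\mathbb R$, let $w\in L^2_{\rm loc}(\mathbb R)$ and let $x\in\mathbb R$. The clock

$$A_s=\int_{\mathbb R}L_s^{k(z)-k(x)}\,dz$$

is continuous, strictly increasing and unbounded. Let $\tau$ be its inverse, and define

$$J_s=2\int_{k(x)}^{k(x)+B_s}w(y)\,dy-2\int_0^sw(k(x)+B_v)\,dB_v,$$

$$X_t=k^{-1}(k(x)+B_{\tau_t}),\qquad Y_t=J_{\tau_t},\qquad u[k,w](t,x)=\mathbb E\big[g(X_t)e^{Y_t}\big].$$

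The process $J$ is the integral of local time against $dw$, in the sense of [5, 6].

For $k=k_\varepsilon$, the process $X$ is the diffusion with generator $\frac12\partial_x(a_\varepsilon\partial_x)$ started at $x$; see [11]. Suppose that $r$ is locally absolutely continuous and $G'=r/a_\varepsilon$. The Itô–Tanaka formula [17, Chapter VI], applied to $G\circ k_\varepsilon^{-1}$, gives

$$G(X_t)=G(x)+N_t+\frac12\int_0^tr'(X_s)\,ds,\qquad\langle N\rangle_t=\int_0^t\frac{r^2}{a_\varepsilon}(X_s)\,ds, \tag{2.1}$$

where $N_t=\int_0^{\tau_t}r\circ k_\varepsilon^{-1}(k_\varepsilon(x)+B_v)\,dB_v$.

Let $w_\varepsilon=W_\varepsilon\circ k_\varepsilon^{-1}$. Taking $r=W_\varepsilon$ in (2.1), we see that

$$u^\varepsilon(t,x):=u[k_\varepsilon,w_\varepsilon](t,x)=\mathbb E\Big[g(X_t)\exp\int_0^tV_\varepsilon(X_s)\,ds\Big].$$

This is the Feynman–Kac solution of (1.1), the one used in [10].

For $W\in L^2_{\rm loc}(\mathbb R)$ let $u_W=u[k_0,W\circ k_0^{-1}]$. In this case $X$ is a Brownian motion with variance $\tilde at$, and

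$$u_W(t,x)=\mathbb E\Big[g(X_t)\exp\Big(\frac2{\tilde a}\int_x^{X_t}W(y)\,dy-\frac2{\tilde a}\int_0^tW(X_s)\,dX_s\Big)\Big].$$

Let $W^0$ denote a standard two-sided Wiener process. By [10, Lemma 3.12], the limit found in [10] is $u_{\bar cW^0}$.

Convergence in law of solutions, written $\Rightarrow$, always takes place in $C(\mathbb R_+\times\mathbb R)$ with the locally uniform topology. We write "f.d.d." for convergence of finite dimensional distributions.

**Theorem 2.1.** *Assume (A.1)–(A.3) and (1.2). Then each $u^\varepsilon$ is a.s. finite and continuous, and the following hold.*

1. *Every sequence $\varepsilon_n\to0$ has a subsequence along which $u^{\varepsilon_n}$ converges in law.*
2. *If $W_\varepsilon\to W$ in f.d.d., then $W$ has a version in $L^2_{\rm loc}(\mathbb R)$, the field $u_W$ is a.s. finite and continuous, and $u^\varepsilon\Rightarrow u_W$.*
3. *If $g$ is positive and $u^\varepsilon$ converges in law, then $W_\varepsilon$ converges in f.d.d. The limit law of $u^\varepsilon$ determines that of $W_\varepsilon$.*

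The case $H=1/2$ reads as follows.

**Corollary 2.2.** *Let $\sigma_\varepsilon=\varepsilon^{-1/2}$ and $\bar c\ge0$. Assume (A.1) with $g$ positive, (A.2), and $\|\int_0^xc\|_p\le K\sqrt x$ for all $x>0$. If $8/p+5/q<6$, then*

$$u^\varepsilon\Rightarrow u_{\bar cW^0}\quad\text{if and only if}\quad W_\varepsilon\to\bar cW^0\ \text{in f.d.d.}$$

The range (1.2) cannot be enlarged at any point.

**Theorem 2.3.** *Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $H\in(0,1)$ violate (1.2), and let $\sigma_\varepsilon=\varepsilon^{H-1}$. There are an ergodic pair $(a,c)$ satisfying (A.2) and (A.3), and a sequence $\varepsilon_j\to0$, with the following properties.*

1. *The field $c$ is bounded and centered, $a\le1$, and $a\equiv1$ if $q=\infty$.*
2. *$W_\varepsilon\to0$ in f.d.d. If $H=1/2$, one can have $W_\varepsilon\to W^0$ instead.*
3. *For every $t>0$ and every positive $g$, there is a compact interval $I$ such that*
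$$\liminf_{j\to\infty}P\Big(\int_Iu^{\varepsilon_j}(t,x)\,dx\ge j\Big)\ge\frac12 .$$

*In particular $(u^{\varepsilon_j})$ is not tight.*

One half of Corollary 2.2 needs no moment assumption on $c$.

**Theorem 2.4.** *Let $\sigma_\varepsilon=\varepsilon^{-1/2}$. Assume only (A.1) with $g$ positive and (A.2) with $q=1$. If the $u^\varepsilon$ are a.s. finite and continuous and $u^\varepsilon\Rightarrow u_{\bar cW^0}$, then $W_\varepsilon\to\bar cW^0$ in f.d.d.*

**Remark 2.5.** In the following examples $a$ may depend on $c$ in any way.

(a) A centered $c$ with integrable covariance satisfies (A.3) with $p=2$ and $H=1/2$. Thus Theorem 2.1 contains [10, Theorem 2.2], with $q>5/2$ in place of uniform ellipticity. If (A.3) holds with $H=1/2$ and some $p>8$, it is enough that $\tilde a>0$.

(b) Let $a$ be bounded below. Let $c$ be a centered square integrable function, of Hermite rank $m$, of a Gaussian field with covariance $\sim|x|^{-\kappa}$, where $0<m\kappa<1$. Take $H=1-m\kappa/2$, $\sigma_\varepsilon=\varepsilon^{H-1}$ and $p=2$. By [19], Theorem 2.1 applies and $W$ is a Hermite process of order $m$.

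(c) Let $a$ be bounded below. Let $c$ take i.i.d. centered values on the cells of a uniformly shifted lattice, in the normal domain of attraction of a stable law of index $\kappa\in(1,2)$. Take $H=1/\kappa$ and $\sigma_\varepsilon=\varepsilon^{H-1}$. Then (A.3) holds for all $p\in[1,\kappa)$, and (1.2) holds for $p$ near $\kappa$. The limit $W$ is a stable Lévy process.

## 3. Weak convergence

In Sections 3–5 we assume (A.1)–(A.3) and (1.2). Constants $C$ are deterministic and do not depend on $\varepsilon$.

Define $\nu\in[2,\infty]$ by $2/\nu+1/q=1$. Let $\mathcal X=L^\nu_{\rm loc}(\mathbb R)$ if $q>1$, and $\mathcal X=C(\mathbb R)$ if $q=1$. We write $|f|_{\nu,I}$ for the $L^\nu$ norm of $f$ with respect to normalized Lebesgue measure on $I$. Let $\Pi^I_mf$ be the piecewise affine interpolation of $f$ on $2^m$ equal subintervals of $I$.

**Lemma 3.1.** *For every interval $I$ of length $s\le1$ and every $m\ge0$,*

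$$\big\||W_\varepsilon-\Pi^I_mW_\varepsilon|_{\nu,I}\big\|_p\le Cs^H2^{-mH/2}.$$

**Proof.** The function $D_m=(\Pi^I_{m+1}-\Pi^I_m)W_\varepsilon$ is a sum of $2^m$ tents with disjoint interiors. By (A.3) and stationarity, their heights satisfy $\|h_i\|_p\le K(s2^{-m})^H$. Moreover

$$|D_m|_{\nu,I}\le2^{m(1/p-1/\nu)_+}\Big(2^{-m}\sum_i|h_i|^p\Big)^{1/p}.$$

By (1.2),

$$\frac1p-\frac1\nu=\frac1p+\frac1{2q}-\frac12\le\frac14\Big(\frac4p+\frac{3-H}q\Big)-\frac12<\frac H2 .$$

Hence $\||D_m|_{\nu,I}\|_p\le Ks^H2^{-mH/2}$. Since $W_\varepsilon$ is continuous, $W_\varepsilon-\Pi^I_mW_\varepsilon=\sum_{n\ge m}D_n$, and the lemma follows. □

**Proposition 3.2.** *The family $(W_\varepsilon)$ is tight in $\mathcal X$. If $W_\varepsilon\to W$ in f.d.d., then $W$ has a version in $\mathcal X$, and $W_\varepsilon\to W$ in law in $\mathcal X$.*

**Proof.** Let $\Pi_m$ denote interpolation on $2^{-m}\mathbb Z$. On a bounded interval, $\Pi_mW_\varepsilon$ is a tight family in a finite dimensional space. By Lemma 3.1 it approximates $W_\varepsilon$ in probability, uniformly in $\varepsilon$. This gives tightness.

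By Fatou's lemma, the increments of an f.d.d. limit $W$ obey the same moment bound. The estimate of $D_m$ then shows that $\Pi_mW$ converges a.s. in $\mathcal X$. Also $\Pi_mW(x)\to W(x)$ a.s. for each $x$, so the limit is a version of $W$. Since $\Pi_mW_\varepsilon\to\Pi_mW$ in law for each $m$, we conclude by [3, Theorem 3.2]. □

The next lemma uses only (A.2).

**Lemma 3.3.** *Almost surely, $k_\varepsilon\to k_0$ locally uniformly. There is an a.s. finite random variable $\zeta\ge1$, depending only on $a$, such that for all $\varepsilon\le1$,*

$$|1/a_\varepsilon|_{q,[-R,R]}\le\zeta\qquad(R\ge1), \tag{3.1}$$

$$\int_R^{2R}a_\varepsilon^{-1/2}\ge R/\zeta,\qquad\int_{-2R}^{-R}a_\varepsilon^{-1/2}\ge R/\zeta\qquad(R\ge\zeta). \tag{3.2}$$

**Proof.** Apply Birkhoff's theorem to $a^{-1}$, to $a^{-1/2}$ and, if $q<\infty$, to $a^{-q}$. An average at scale $R$ for $a_\varepsilon$ is an average at scale $R/\varepsilon\ge R$ for $a$, so the bounds are uniform in $\varepsilon$. The convergence of $k_\varepsilon$ is locally uniform by monotonicity. □

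## 4. Uniform integrability of the Feynman–Kac weight

We begin with the partition. Let $I=[x_I,x_I+s]$ be a dyadic interval with $s\le1$, and put

$$\omega(I)=|W_\varepsilon(x_I+s)-W_\varepsilon(x_I)|+|W_\varepsilon-\Pi^I_0W_\varepsilon|_{\nu,I},\qquad b(I)=|1/a_\varepsilon|_{q,I}.$$

Let $Z(I)=s^{-H}\omega(I)$. By (A.3), Lemma 3.1 and stationarity,

$$\|Z(I)\|_p\le C,\qquad\|b(I)\|_q\le C. \tag{4.1}$$

Call $I$ *good* if

$$130\,|I|\,\omega(I)\,b(I)\le1 .$$

Start from the intervals $[j,j+1]$, $j\in\mathbb Z$, and keep halving every interval that is not good. Let $\mathcal P$ be the collection of good intervals at which the procedure stops.

**Lemma 4.1.** *Almost surely, $\mathcal P$ is a locally finite partition of $\mathbb R$. There is $\gamma\in(1,2)$, depending only on $p,q,H$, such that the random variables*

$$\xi_\varepsilon=\sup_{j\in\mathbb Z}\ \sup_{I\in\mathcal P,\ I\subset[j,j+1]}\frac{\omega(I)}{|I|\,(1+|j|)^\gamma},\qquad0<\varepsilon\le1,$$

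*form a tight family.*

**Proof.** Choose $\kappa_1\in(1/2,1)$ and $\kappa_2>\beta$ such that

$$\frac{\kappa_1+\kappa_2}p+\frac{\kappa_2}q\le1,\qquad\eta:=(1+H)\kappa_2-(1-H)\kappa_1-1>0 .$$

This is possible because at $(\kappa_1,\kappa_2)=(1/2,\beta)$ the first expression equals $\alpha/p+\beta/q<1$, while $\eta=0$.

By (4.1) and the inequalities of Markov and Hölder, an interval of length $s$ fails to be good with probability at most $Cs^{(1+H)\kappa_2}\le Cs^{1+\eta}$. There are $1/s$ dyadic intervals of length $s$ in $[j,j+1]$. So only finitely many dyadic subintervals of $[j,j+1]$ are not good, which proves the first claim.

Suppose that $I\in\mathcal P$ has length $s<1$ and that $\omega(I)>\lambda s$. Its parent $\hat I$ is not good, so

$$Z(I)>\lambda s^{1-H},\qquad Z(\hat I)\,b(\hat I)>(2s)^{-1-H}/130 .$$

Hölder's inequality gives $E[Z(I)^{\kappa_1}Z(\hat I)^{\kappa_2}b(\hat I)^{\kappa_2}]\le C$. For a given $I$, the two inequalities therefore hold together with probability at most $C\lambda^{-\kappa_1}s^{1+\eta}$. For $s=1$, the bound $P(\omega(I)>\lambda)\le C\lambda^{-\kappa_1}$ follows directly from (4.1).

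Take $\gamma\in(1/\kappa_1,2)$ and $\lambda=M(1+|j|)^\gamma$. Summing over $I$ and $j$, we get

$$P(\xi_\varepsilon>M)\le CM^{-\kappa_1}\sum_j(1+|j|)^{-\gamma\kappa_1}\le CM^{-\kappa_1}.\qquad\square$$

Aronson's estimate is not available under (A.2). The following bound replaces it. Here $X$ and $Y$ are built from $(k_\varepsilon,w_\varepsilon)$, and $X^*_T=\sup_{t\le T}|X_t|$.

**Lemma 4.2.** *If $T\ge1$, $|x|\le T$ and $R\ge2\zeta^2T$, then*

$$\mathbb P(X^*_T\ge4R)\le\exp\big(-R^2/(2\zeta^2T)\big).$$

**Proof.** Let $\kappa=R/(\zeta T)$. Let $h$ solve $(a_\varepsilon h')'=\kappa^2h$ with $h(x)=1$ and $(a_\varepsilon h')(x)=0$. Then $h\ge1$. To the right of $x$, the function $Q=h\,a_\varepsilon h'$ satisfies

$$Q'=a_\varepsilon h'^2+\kappa^2h^2\ge\max\big(\kappa^2,\ 2\kappa a_\varepsilon^{-1/2}Q\big).$$

Hence $Q(R)\ge\kappa^2$, and by (3.2), $Q\ge\kappa^2e^{2\kappa R/\zeta}$ on $[2R,\infty)$. By (3.2) and the Cauchy–Schwarz inequality, $\int_{2R}^{4R}a_\varepsilon^{-1}\ge2R/\zeta^2$. Since $(h^2)'=2Q/a_\varepsilon$,

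$$h(4R)^2\ge4\kappa^2R\zeta^{-2}e^{2\kappa R/\zeta}\ge e^{2\kappa R/\zeta}.$$

The same bound holds at $-4R$. By (2.1), $e^{-\kappa^2t/2}h(X_t)$ is a positive local martingale. The probability is thus at most $\exp(\kappa^2T/2-\kappa R/\zeta)$, which is the stated bound. □

**Proposition 4.3.** *There is a finite deterministic function $\Psi$, nondecreasing in each variable, such that for $\varepsilon\le1$ and $T\ge1$,*

$$\sup_{t\le T,\ |x|\le T}\mathbb E\,e^{2Y_t}\le\Psi(T,\xi_\varepsilon,\zeta).$$

**Proof.** We construct a corrector $r$ separately on each $I=[x_I,x_I+s]\in\mathcal P$. Write $\omega=\omega(I)$, and put

$$D=W_\varepsilon-\Pi_0^IW_\varepsilon,\qquad m=\frac{128D^2+2\omega^2}{a_\varepsilon},\qquad M=\int_Im .$$

By Hölder's inequality, and because $I$ is good,

$$M\le130\,s\,\omega^2\,b(I)\le\omega .$$

For $y\in I$ define

$$r(y)=-8D(y)+M\frac{y-x_I}s-\int_{x_I}^ym .$$

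This function vanishes at both ends of $I$. The pieces therefore form a locally absolutely continuous function on $\mathbb R$.

On $I$ we have $|r+8D|\le M\le\omega$, so $r^2/a_\varepsilon\le m$. Also $r'=-8V_\varepsilon+8(\Pi^I_0W_\varepsilon)'+M/s-m$. Consequently

$$r'+\frac{r^2}{a_\varepsilon}+8V_\varepsilon\le\frac{9\,\omega(I)}{|I|}\quad\text{a.e. on }I,\qquad\int_I\frac{r^2}{a_\varepsilon}\le\omega(I). \tag{4.2}$$

Let $R\ge1$. By the definition of $\xi_\varepsilon$, the first bound in (4.2) is at most $C\xi_\varepsilon R^\gamma$ on $[-R,R]$. The second gives $\int_{-R}^Rr^2/a_\varepsilon\le C\xi_\varepsilon R^{1+\gamma}$. Together with (3.1), this yields

$$\int_{-R}^R\frac{|r|}{a_\varepsilon}\le C(\xi_\varepsilon\zeta)^{1/2}R^{1+\gamma/2}.$$

Now apply (2.1) to this $r$:

$$4Y_t=N_t-\tfrac12\langle N\rangle_t-G(X_t)+G(x)+\frac12\int_0^t\Big(r'+\frac{r^2}{a_\varepsilon}+8V_\varepsilon\Big)(X_s)\,ds .$$

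Taking $R=1+X^*_T$ and using $\gamma<1+\gamma/2$, we obtain $4Y_t\le N_t-\frac12\langle N\rangle_t+\Gamma$, where

$$\Gamma=C\big(T\xi_\varepsilon+(\xi_\varepsilon\zeta)^{1/2}\big)(1+X^*_T)^{1+\gamma/2}.$$

Since $\mathbb E\exp(N_t-\frac12\langle N\rangle_t)\le1$, the Cauchy–Schwarz inequality gives $\mathbb Ee^{2Y_t}\le(\mathbb Ee^\Gamma)^{1/2}$. As $1+\gamma/2<2$, Lemma 4.2 bounds the right-hand side by a function of the required form. □

## 5. Convergence in $C(\mathbb R_+\times\mathbb R)$

We first show that $u[k,w]$ depends continuously on deterministic data.

**Lemma 5.1.** *Let $k_n$ and $k$ be increasing homeomorphisms with $k_n\to k$ locally uniformly, and let $w_n\to w$ in $L^2_{\rm loc}$. Suppose that the corresponding exponents satisfy*

$$\sup_n\ \sup_{t\le T,\ |x|\le T}\mathbb E\,e^{2Y^n_t}<\infty\quad\text{for all }T .$$

*Then $u[k_n,w_n]$ and $u[k,w]$ are finite and continuous, and $u[k_n,w_n]\to u[k,w]$ locally uniformly.*

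**Proof.** Let $(t_n,x_n)\to(t,x)$. Start the $n$-th process at $x_n$, and use the same $B$ for all $n$.

The function $L_s^\cdot$ is continuous with compact support, and $k_n^{-1}\to k^{-1}$ locally uniformly. By dominated convergence, $A^n_s\to A_s$ for all $s$. Hence $\tau^n_{t_n}\to\tau_t$ and $X^n_{t_n}\to X_t$ a.s.

The functions $d_n=w_n(k_n(x_n)+\cdot)-w(k(x)+\cdot)$ tend to $0$ in $L^2_{\rm loc}$. Therefore

$$\int_0^sd_n(B_v)^2\,dv=\int d_n(y)^2L^y_s\,dy\to0\quad\text{a.s.}$$

It follows that $J^n\to J$ locally uniformly in probability, and so $Y^n_{t_n}\to Y_t$ in probability. Uniform integrability now gives $u[k_n,w_n](t_n,x_n)\to u[k,w](t,x)$.

By Fatou's lemma, $(k,w)$ satisfies the same exponential bound. Applying the argument to constant sequences gives continuity. Convergence along all sequences $(t_n,x_n)$ then gives locally uniform convergence. □

We shall use Skorokhod's representation theorem in its extended form [12, Corollary 6.12]. If measurable functionals of $(a,c)$ with values in a Polish space converge in law, we may compute the $n$-th one from an $n$-th copy of $(a,c)$ in such a way that they converge a.s. This applies because $(1/a,c)$ takes values in the Polish space $L^1_{\rm loc}\times L^1_{\rm loc}$.

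**Proposition 5.2.** *Suppose that $\varepsilon_n\to0$ and that $W_{\varepsilon_n}\to W$ in law in $\mathcal X$. Then $u_W$ is a.s. finite and continuous, and $u^{\varepsilon_n}\Rightarrow u_W$.*

**Proof.** By Lemmas 3.3 and 4.1, every subsequence has a further subsequence along which $(W_{\varepsilon_n},k_{\varepsilon_n},\xi_{\varepsilon_n},\zeta)$ converges in law. Pass to a Skorokhod representation, and index its objects by $n$. Almost surely, $W_n\to W$ in $\mathcal X$, $k_n\to k_0$, and the sequences $\xi_n$ and $\zeta_n$ are bounded.

For a continuous function $f$ and $R\ge1$, Hölder's inequality and (3.1) give

$$\int_{k_n(-R)}^{k_n(R)}|w_n-f\circ k_n^{-1}|^2\,dy=\int_{-R}^R\frac{|W_n-f|^2}{a_n}\,dx\le2R\,\zeta_n\,|W_n-f|^2_{\nu,[-R,R]} .$$

Moreover $f\circ k_n^{-1}\to f\circ k_0^{-1}$ locally uniformly. Letting $f$ approach $W$ in $\mathcal X$, we obtain

$$w_n\to W\circ k_0^{-1}\quad\text{in }L^2_{\rm loc}. \tag{5.1}$$

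By Proposition 4.3, Lemma 5.1 applies, and $u^{\varepsilon_n}\to u_W$ locally uniformly a.s. □

**Proof of Theorem 2.1, parts 1 and 2.** Each $u^\varepsilon$ is finite and continuous by Proposition 4.3 and Lemma 5.1. Both parts then follow from Propositions 3.2 and 5.2. □

## 6. Optimality of the moment condition

This section proves Theorem 2.3. Multiplying $p$ and $q$ by a common factor at least $1$ only strengthens (A.2) and (A.3). We may therefore assume that

$$\alpha/p+\beta/q=1,$$

and then $\beta/q<1$. On this line one family of potential wells need not suffice, so we use many families for each $\varepsilon_j$.

**Step 1: the parameters.** Choose integers $M_j$ such that $\theta_j=2^{-j}/M_j$ satisfies $M_j\theta_j^{\beta/q}\ge j^2$. Split the positive integers into consecutive groups $G_j$ of size $M_j$. For $i\in G_j$ and a number $f_i\in(0,\theta_j)$, put

$$Z_i=f_i^{-1/p},\qquad b_i=(\theta_j/f_i)^{1/q},\qquad s_i=\Big(\frac{20}{Z_ib_i}\Big)^{1/(1+H)},$$

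$$v_i=2Z_is_i^{H-1},\qquad R_i=\sqrt{v_i}/j,\qquad l_i=s_i/\varepsilon_j,\qquad d_i=l_i/f_i .$$

As $f_i\to0$, we have $s_i\to0$ and $v_i\to\infty$. We proceed by induction on $j$.

- First choose the $f_i$, $i\in G_j$, so small that $s_i\le1$, $R_i\ge j$, and any two of these $s_i$ differ by a factor at least $2$.
- Then choose $\varepsilon_j\le1/j$ so small that $\sum_{i\in G_j}Z_il_i^{H-1}\le2^{-j}$, and that each $l_i$, $i\in G_j$, exceeds $1$ and twice every length from the earlier groups.

The ratio $f_i/s_i$ is a constant multiple of a positive power of $f_i$, because $(1/p+1/q)/(1+H)<\alpha/p+\beta/q=1$. By avoiding countably many values at each choice, we can thus make the numbers $1/d_i$ rationally independent.

**Step 2: the coefficients.** Let $\Delta(x)=(1-|2x-1|)_+$. Let the $\Theta_i$ be independent, with $\Theta_i$ uniform on $[0,2d_i)$. Set

$$\psi_i(x)=Z_il_i^H\sum_{n\in\mathbb Z}(-1)^n\Delta\Big(\frac{x-\Theta_i-nd_i}{l_i}\Big),\qquad\psi=\sum_i\psi_i,$$

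$$c=\psi',\qquad 1/a(x)=\max\big(\{1\}\cup\{b_i:\psi_i(x)\ne0\}\big).$$

The support of $\psi_i$ meets $[-R,R]$ with probability at most $(2R+1)f_i$, and $\sum f_i\le1$. So the sum is a.s. locally finite.

The pair $(a,c)$ is a factor of a rotation flow with rationally independent frequencies, and is therefore stationary and ergodic. The field $c$ is centered and $|c|\le2$. If $q=\infty$ then $a\equiv1$. Otherwise $Ea(0)^{-q}\le1+\sum f_ib_i^q=2$.

Since $Z_if_i^{1/p}=1$,

$$\|\psi_i(x)-\psi_i(0)\|_p\le2l_i^H\min(1,x/l_i),\qquad x>0 .$$

The $l_i$ are lacunary, so these bounds sum to at most $Cx^H$. Now $W_\varepsilon(x)=\varepsilon^H(\psi(x/\varepsilon)-\psi(0))$, and (A.3) follows. Since $\psi$ is stationary, $W_\varepsilon(x)\to0$ in probability.

If $H=1/2$, we may add to $c$ an independent stationary telegraph process, which takes the values $\pm1$ and changes sign at rate $1$. This process is bounded, symmetric and mixing, and it satisfies (A.3) for every $p$. The pair remains ergodic, and now $W_\varepsilon\to W^0$. The rest of the proof covers both versions.

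**Step 3: there is a well within reach.** Fix $j$ and take $\varepsilon=\varepsilon_j$. For $i\in G_j$, let $V^i$ be the contribution of $\psi_i$ to $V_\varepsilon$. It is supported on intervals of length $s_i$, placed along a uniformly shifted lattice of mesh $s_i/f_i$. On each of these intervals $a_\varepsilon\le1/b_i$, and $V^i$ equals $v_i$ on one half and $-v_i$ on the other.

Let $E_i$ be the event that one of these intervals lies in $(-R_i,R_i)$. Then $P(E_i)\ge\min(1,R_if_i/s_i)$. With $c_1=\sqrt2\cdot20^{-\beta}<1$,

$$\frac{R_if_i}{s_i}=\frac{c_1}jZ_i^\alpha b_i^\beta f_i=\frac{c_1}j\theta_j^{\beta/q}.$$

By independence,

$$P\Big(\bigcup_{i\in G_j}E_i\Big)\ge1-e^{-c_1j}. \tag{6.1}$$

**Step 4: the effect of one family.** Choose a compact interval $I$ of positive length and $\delta>0$ such that $g\ge\delta$ on $I$. With $X$ the diffusion associated with $a_\varepsilon$ and started at $x$, put

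$$\Phi(V)=\int_I\mathbb E\Big[g(X_t)\exp\int_0^tV(X_s)\,ds\Big]dx .$$

Suppose that $E_i$ occurs, and drop the index $i$ from the parameters. Let $\lambda$ be the top Dirichlet eigenvalue of $\frac12\partial_x(a_\varepsilon\partial_x)+V^i$ on $(-R,R)$. Let $\varphi>0$ be its eigenfunction, with $\max\varphi=\varphi(z)=1$. Testing with a sine on the half interval where $V^i=v$ gives

$$v\ge\lambda\ge v-\frac{2\pi^2}{bs^2}\ge\frac v2 .$$

The function $r=a_\varepsilon\varphi'/\varphi$ satisfies $r(z)=0$ and $r'+r^2/a_\varepsilon=2(\lambda-V^i)\le4v$.

Let $j$ be so large that $I\subset(1-j,j-1)$. Take $x\in I$, say with $x<z$; the other case is symmetric. Multiply the last inequality by $\chi^2$, where $\chi(y)=\min(1,(y-x+1)_+)$, and integrate over $(x-1,z)$. This gives

$$\int\frac{\chi^2r^2}{a_\varepsilon}\le8vR+2\int\chi\chi'r\le8vR+\frac12\int\frac{\chi^2r^2}{a_\varepsilon}+2\int a_\varepsilon\chi'^2 .$$

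Since $a_\varepsilon\le1$, we get $\int_x^zr^2/a_\varepsilon\le20vR$. By (3.1),

$$-\log\varphi(x)=\int_x^z\frac r{a_\varepsilon}\le(20vR\cdot2\zeta R)^{1/2}=\sqrt{40\zeta}\ \frac vj .$$

Killing $X$ at $\pm R$ and using the spectral theorem, we obtain

$$\Phi(V^i)\ge\delta e^{t\lambda}\frac{(\int_I\varphi)^2}{\int\varphi^2}\ge\frac{\delta|I|^2}{2\sqrt v}\exp\Big(v\Big[\frac t2-\frac{2\sqrt{40\zeta}}j\Big]\Big).$$

Recall that $v\ge j^4$. Hence, for all $j$ beyond a deterministic threshold,

$$\Phi(V^i)\ge j\quad\text{on }E_i\cap\{\zeta\le j\},\qquad i\in G_j. \tag{6.2}$$

**Step 5: the other families.** Let $\mathcal G$ be generated by the variables $\Theta_i$ mod $d_i$. Then $a$, $\zeta$ and the $E_i$ are $\mathcal G$-measurable. Given $\mathcal G$, the $\psi_i$ carry independent symmetric signs.

On the event in (6.1), let $i$ be the first index of $G_j$ for which $E_i$ occurs, and write $V_\varepsilon=V^i+\hat V$. Given $\mathcal G$ and $V^i$, the law of $\hat V$ is symmetric. As $\Phi$ is convex,

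$$\max\big(\Phi(V^i+\hat V),\ \Phi(V^i-\hat V)\big)\ge\Phi(V^i).$$

By (6.1) and (6.2), for large $j$,

$$P(\Phi(V_{\varepsilon_j})\ge j)\ge\tfrac12\big(1-e^{-c_1j}-P(\zeta>j)\big).$$

This proves Theorem 2.3. □

## 7. The PDE for the limit, and the converse statements

Formally, $u_W$ solves $\partial_tu=\frac{\tilde a}2\partial_x^2u+W'u$. We justify this, and then use the equation to recover the potential from the solution. To a function $u$ and a time $t>0$ we associate the pair

$$U=\int_0^tu(s,\cdot)\,ds,\qquad f=u(t,\cdot)-g. \tag{7.1}$$

If $g$ is positive, then $U>0$ both for $u^\varepsilon$ and for $u_W$, because regular diffusions have positive transition densities [11, Section 4.11].

**Lemma 7.1.** *Assume (A.2). Let $g$ be positive and let $u^\varepsilon$ be finite and continuous. Then $U$ and $a_\varepsilon U'$ are locally absolutely continuous, and*

$$\tfrac12(a_\varepsilon U')'+V_\varepsilon U=f .$$

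**Proof.** Let $P_s$ be the Feynman–Kac semigroup. The semigroup property gives $P_sU=U+\int_0^sP_vf\,dv$, where all terms are finite. By the Markov property,

$$e^{Y_s}U(X_s)-\int_0^se^{Y_v}f(X_v)\,dv$$

is a continuous martingale. Since $Y$ has finite variation, $U(X_s)-\int_0^s(f-V_\varepsilon U)(X_v)\,dv$ is a local martingale.

Let $G$ solve $\frac12(a_\varepsilon G')'=f-V_\varepsilon U$. By (2.1), $(U-G)(X_s)$ is a local martingale for every starting point. Stopping it at the exit from bounded intervals shows that $U-G$ is an affine function of $k_\varepsilon$. □

For $U>0$ in $H^1_{\rm loc}$ and $f$ continuous, define the distribution

$$\mathcal V(U,f)=\frac fU-\frac{\tilde a}2\Big[(\log U)''+\big((\log U)'\big)^2\Big].$$

The next lemma is deterministic. In it $k_n=\int_0^\cdot a_n^{-1}$, and $w_n\circ k_n$ is any primitive of $V_n$.

**Lemma 7.2.** *Let $U_n>0$ solve $\frac12(a_nU_n')'+V_nU_n=f_n$. Suppose that $k_n\to k_0$, $U_n\to U>0$ and $f_n\to f$ locally uniformly. Suppose also that $w_n\to w$ weakly in $L^2_{\rm loc}$, and that $(w_n-w)^2dy\to\mu$ vaguely. Then $U\in H^1_{\rm loc}$ and*

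$$\mathcal V(U,f)=(w\circ k_0)'+2\bar\mu,$$

*where $\bar\mu$ is the image of $\mu$ under $k_0^{-1}$.*

**Proof.** The function $r_n=a_nU_n'/U_n$ satisfies $r_n'+r_n^2/a_n+2V_n=2f_n/U_n$. Let $\rho_n=r_n\circ k_n^{-1}$, which is the derivative of $\log U_n\circ k_n^{-1}$. For $\chi\in C_c^\infty(\mathbb R)$,

$$\int\rho_n^2\chi\,dy=\int(\rho_n+2w_n)\chi'\,dy+2\int\frac{f_n}{U_n}\,\chi\circ k_n\,dx. \tag{7.2}$$

With $\chi^2$ in place of $\chi$, this shows that $\rho_n$ is bounded in $L^2_{\rm loc}$. Hence $U\in H^1_{\rm loc}$, and $\rho_n$ converges weakly to $\rho=(\log U\circ k_0^{-1})'$.

By (7.2) again, $\rho_n+2w_n$ has locally bounded variation, uniformly in $n$. It therefore converges strongly in $L^2_{\rm loc}$. So $\rho_n-\rho=-2(w_n-w)+o(1)$ in $L^2_{\rm loc}$, and $\rho_n^2\,dy\to\rho^2dy+4\mu$. Pass to the limit in (7.2) and substitute $y=x/\tilde a$. □

**Theorem 7.3.** *Assume (A.1)–(A.3) and (1.2), and let $W$ be a limit in law in $\mathcal X$ of $W_{\varepsilon_n}$, with $\varepsilon_n\to0$. Almost surely, for every $t>0$, the pair (7.1) associated with $u_W$ satisfies $U\in H^1_{\rm loc}$ and*

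$$\int(u_W(t,\cdot)-g)\varphi=-\frac{\tilde a}2\int U'\varphi'-\int W\,(U\varphi)',\qquad\varphi\in C_c^\infty(\mathbb R). \tag{7.3}$$

*If $g$ is positive, then*

$$W'=\mathcal V(U,f). \tag{7.4}$$

**Proof.** Let $g$ be positive, and use the representation from the proof of Proposition 5.2. By Lemma 7.1 and (5.1), Lemma 7.2 applies with $\mu=0$. This gives (7.4). Testing (7.4) against the compactly supported $H^1$ function $U\varphi$ gives (7.3). A general $g$ is a difference of two positive ones, and (7.3) is linear. □

The theorem applies to $W=\bar cW^0$: take $a\equiv\tilde a$ and let $c$ be $\bar c$ times the telegraph process.

**Proof of Theorem 2.1, part 3.** Let $W$ be any subsequential limit of $W_\varepsilon$ in $\mathcal X$. By Proposition 5.2, $u_W$ has the limit law of $u^\varepsilon$. By (7.4), this law determines the law of $W'$. Since $(W_\varepsilon)$ is tight, the variables $\int W_\varepsilon\varphi$, for $\varphi\in C_c^\infty$ with $\int\varphi=0$, converge jointly in law.

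Let $\varphi_\delta$ be a smooth probability density supported in $[-\delta,\delta]$, with $\delta\le1$. By (A.3) and stationarity,

$$\Big\|W_\varepsilon(x)-\int W_\varepsilon(y)\big[\varphi_\delta(y-x)-\varphi_\delta(y)\big]dy\Big\|_p\le2K\delta^H .$$

This bound is uniform in $\varepsilon$. So the finite dimensional distributions of $W_\varepsilon$ converge, and their limits are determined by the law of $W'$. □

The last proof rests on a scaling property: replacing $\varepsilon$ by $2^{2/3}\varepsilon$ amounts to doubling the potential. The term $\bar\mu$ of Lemma 7.2 is quadratic in the potential, and this will force it to vanish.

**Proof of Theorem 2.4.** Let $\Lambda=2^{2/3}$ and $\varepsilon_n\to0$. It suffices to prove the claim along a subsequence. We may therefore assume, in a Skorokhod representation, that $k_n\to k_0$ and that $u^{\varepsilon_n}$ and $u^{\Lambda\varepsilon_n}$ converge locally uniformly a.s. Both limits have the law of $u_{\bar cW^0}$.

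Let $(U_1^n,f_1^n)$ and $(\hat U^n,\hat f^n)$ be the pairs (7.1), with $t=1$, of $u^{\varepsilon_n}$ and $u^{\Lambda\varepsilon_n}$. Put $U_2^n(x)=\hat U^n(\Lambda x)$ and $f_2^n(x)=\Lambda^2\hat f^n(\Lambda x)$. Since $\Lambda^{3/2}=2$, Lemma 7.1 gives

$$\tfrac12\big(a_n(U^n_\theta)'\big)'+\theta V_nU^n_\theta=f^n_\theta,\qquad\theta=1,2 .$$

Let $(U_\theta,f_\theta)$ be the limits, and let $\mathcal V_\theta=\mathcal V(U_\theta,f_\theta)$. By (7.4) and the scaling of white noise,

$$\mathcal V_1\ \text{and}\ \tfrac12\mathcal V_2\ \text{both have the law of}\ \bar c\,(W^0)'. \tag{7.5}$$

*Step 1: a bound in $L^2_{\rm loc}$.* We omit the index $n$ in this computation. Let $r_\theta=aU_\theta'/U_\theta$ and $z=r_2/2-r_1$. The potential cancels between the two Riccati equations, and we find

$$(U_1^2z)'=U_1^2\Big[\frac{f_2}{U_2}-\frac{2f_1}{U_1}-\frac{z^2+r_2^2/4}a\Big].$$

Multiply by $(\chi\circ k)^2$, with $\chi\in C_c^\infty$, and integrate:

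$$\int\chi(k)^2U_1^2\Big(z^2+\frac{r_2^2}4\Big)dk=2\int\chi(k)\chi'(k)U_1^2z\,dk+O(1).$$

The functions $U_1^n$ are locally bounded above and below, uniformly in $n$. Hence $z$ and $r_2$, and therefore $r_1$, are bounded in $L^2_{\rm loc}$ in the variable $y=k_n(x)$.

Let $w_n$ be $W_{\varepsilon_n}\circ k_n^{-1}$ minus its mean over $[0,1]$, and let $\rho_n=r_1^n\circ k_n^{-1}$. By (7.2), $\rho_n+2w_n$ has locally bounded variation, uniformly in $n$. Its mean over $[0,1]$ is also bounded. So $w_n$ is a.s. bounded in $L^2_{\rm loc}$.

*Step 2: strong convergence.* Fix a realization. Take any subsequence along which $w_n\to w$ weakly and $(w_n-w)^2dy\to\mu$ vaguely. Lemma 7.2, applied to $V_n$ and to $2V_n$, gives

$$\mathcal V_1=(w\circ k_0)'+2\bar\mu,\qquad\tfrac12\mathcal V_2=(w\circ k_0)'+4\bar\mu .$$

Thus $\frac12\mathcal V_2-\mathcal V_1\ge0$ a.s. By (7.5), this random distribution has mean zero, so it vanishes a.s.

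It follows that $\mu=0$ along every such subsequence. Hence $w_n\to w$ strongly in $L^2_{\rm loc}$, where $w$ is determined by $(w\circ k_0)'=\mathcal V_1$ and $\int_0^1w=0$. In particular $\bar W=w\circ k_0$ is continuous, and its increments have the law of those of $\bar cW^0$.

*Step 3: finite dimensional distributions.* Let $\bar W_n=w_n\circ k_n$. For $\delta,M,R>0$, the Lebesgue measure of $\{|x|\le R:|\bar W_n-w\circ k_n|>\delta\}$ is at most

$$\big|\{|x|\le R:a_n(x)>M\}\big|+\frac M{\delta^2}\int_{k_n(-R)}^{k_n(R)}|w_n-w|^2dy .$$

The first term has expectation $2R\,P(a(0)>M)$, which is small for large $M$. The second tends to $0$ a.s. Since $w\circ k_n\to\bar W$ locally uniformly, $\bar W_n\to\bar W$ locally in $P\otimes dx$ measure.

Let $\Theta$ be uniform on $[0,1]$ and independent of everything else. For any $x_1,\dots,x_m$,

$$\big(\bar W_n(\Theta+x_i)-\bar W_n(\Theta)\big)_i\to\big(\bar W(\Theta+x_i)-\bar W(\Theta)\big)_i\quad\text{in probability}.$$

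By stationarity of $c$, the left side has the law of $(W_{\varepsilon_n}(x_i))_i$. The right side has the law of $(\bar cW^0(x_i))_i$. □

**Remark 7.4.** As in [10], the limit is identified by its Feynman–Kac formula. We do not claim uniqueness for (7.3) among all local solutions.
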